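\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\PSh}{PSh}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\Stk}{\mathrm{Stk}}
\newcommand{\St}{\mathrm{St}}
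\newcommand{\SHg}{SH^{\mathrm{gl}}}
\newcommand{\SpGL}{Sp_T^{\mathrm{GL}}}

\begin{document}

\title{Group schemes and global motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Garkusha, GL-motivic spectra over a field $k$ are a model for $SH(k)$. We show that the same category, with a finer notion of equivalence, models global motivic homotopy theory. Its localization at the global equivalences is the $\infty$-category of compatible families of genuine motivic spectra on all smooth quotient stacks over $k$. As an application, we split the global suspension spectrum of $BGL_n$ in characteristic zero. It follows that restriction from $GL_n$ to $GL_{n-1}$ is split surjective in every global motivic cohomology theory, including genuine equivariant stable cohomotopy.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal spectra are one of the models for stable homotopy theory compared by Mandell, May, Schwede and Shipley~\cite{MMSS}. They carry much more information than that comparison uses. An orthogonal spectrum determines a genuine $G$-spectrum for every compact Lie group $G$, and this is the basis of Schwede's global homotopy theory~\cite{Sch1}. Linskens, Nardin and Pol~\cite{LNP} proved that global homotopy theory is exactly the theory of compatible families of genuine $G$-spectra.

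The motivic counterparts of orthogonal spectra are the GL-spectra of Garkusha~\cite{Gar}. A GL-spectrum $X$ consists of pointed simplicial Nisnevich sheaves $X_n$ on smooth $k$-schemes, actions of the group schemes $GL_n$ on them, and unital, associative, $GL_n\times GL_m$-equivariant maps $X_n\wedge T^m\to X_{n+m}$. Confirming a conjecture of {\O}stv{\ae}r, Garkusha showed that their category $\SpGL(k)$ models $SH(k)$.

Genuine equivariant motivic spectra for algebraic groups were constructed by Hoyois~\cite{Ho1} and extended to stacks by Khan and Ravi~\cite{KR}. Families of such spectra indexed by stacks occur in the work of Hoyois~\cite{Ho2} on $K$-theory, and Allen and Piessevaux~\cite{AP} discuss their analogy with global spectra. All these objects are built from sites of $G$-schemes or stacks, whereas a GL-spectrum involves only sheaves on ordinary smooth schemes. We prove that GL-spectra nevertheless describe such families completely.

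Let $\Stk$ be the $(2,1)$-category of stacks $[Y/GL_n]$, where $Y$ is a smooth $k$-scheme of finite type with an equivariant ample line bundle. It contains $BG$ for every linear algebraic group $G$. Each $\X\in\Stk$ has an $\infty$-category $SH(\X)$ of genuine motivic spectra, recalled in Section~\ref{stacks}. A {\it global motivic spectrum\/} is a family of objects $E_\X\in SH(\X)$ with coherent maps $f^*E_\X\to E_{\X'}$ for all $f:\X'\to\X$, which are equivalences when $f$ is smooth and quasi-projective. Thus restriction to a subgroup is an equivalence, while a surjection of groups gives only an inflation map. Global motivic spectra form an $\infty$-category $\SHg(k)$.

A GL-spectrum $X$ can be evaluated on a vector bundle $U$ of rank $m$ over $\X$, by taking equivariant maps from the frame bundle of $U$ to $X_m$. Passing to the limit over larger and larger bundles gives a spectrum
$$X_\X=\colim_U\Sigma^{-U}\Sigma^\infty X(U)\in SH(\X).$$
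A map of GL-spectra is a {\it global equivalence\/} if it induces equivalences of these spectra for all $\X$. Our main result is proven in Section~\ref{comparison}.

\begin{thmm}[Global comparison]
Let $k$ be any field. The assignment $X\mapsto(X_\X)_{\X\in\Stk}$ induces an equivalence of $\infty$-categories
$$\SpGL(k)[\text{global equivalences}^{-1}]\simeq\SHg(k).$$
\end{thmm}

Evaluation at $\X=\spec k$ recovers the equivalence between GL-spectra and $SH(k)$ (Corollary~\ref{recover}).

There are two geometric ingredients. The proof in~\cite{Gar} rests on the $\bb A^1$-connectivity of Stiefel varieties and on Morel's connectivity theorem over a field. In Section~\ref{diagram} we replace these by an explicit homotopy which works over any stack. The second ingredient is an equivariant form of Voevodsky's lemma on maps into Thom sheaves (Proposition~\ref{voev}). It shows that, because $GL_n$ is connected, ordinary Nisnevich sheaves detect the equivariant Nisnevich topology. The categorical steps which link the two are in Section~\ref{global}.

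Every $\X\in\Stk$ has a global suspension spectrum $\Sigma^\infty_+\X$, which represents the genuine cohomology of $\X$. In Section~\ref{split} we prove the following application.

\begin{thmm}[Splitting]
Let $k$ have characteristic zero, and let $V_m$ be the tautological bundle on $BGL_m$. Then in $\SHg(k)$
$$\Sigma^\infty_+BGL_n\simeq\bigoplus_{m=0}^n Th(V_m).$$
\end{thmm}

This is the motivic counterpart of Schwede's splitting for unitary groups~\cite{Sch2}. Like him we use transfers along Grassmannians, with a localization formula for Euler classes in place of the double coset formula. The underlying splitting in $SH(k)$ is due to Kleen~\cite{Kl}. We do not compare monoidal structures, and we do not treat the other four families of groups in~\cite{Gar}.

Throughout the paper $k$ is a field. We use $\infty$-categories as in~\cite{Lu}. We write $\PSh(\cc C)$ for presheaves of spaces on $\cc C$, and $h_A$ for the presheaf represented by $A$. Every vector bundle has a specified constant rank and is identified with its total space. Pullbacks of bundles are usually omitted from the notation. An {\it affine bundle\/} is a torsor under a vector bundle.

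\section{Motivic spaces and motivic spectra over stacks}\label{stacks}

A morphism of algebraic stacks is {\it quasi-projective\/} if it is representable by schemes, is of finite type, and has a relatively ample line bundle.

\begin{dfn}
A vector bundle of rank $n$ on $\Y$ is {\it faithful\/} if its classifying map $\Y\to BGL_n$ is quasi-projective. We denote by $\Stk$ the $(2,1)$-category of smooth algebraic $k$-stacks which admit a faithful bundle.
\end{dfn}

For $\Y\in\Stk$ the classifying map of any bundle is smooth, since the frame bundle is smooth over $k$.

\begin{lem}\label{faith}
Let $V$ be a faithful bundle on $\Y$. Then the following bundles are faithful: the pullback of $V$ along a quasi-projective morphism; the external sum $V\boxplus V'$ with a faithful bundle on another stack; the sum $V\oplus W$ with any bundle $W$ on $\Y$.
\end{lem}

\begin{proof}
The first claim is clear. The map $BGL_n\times BGL_m\to BGL_{n+m}$ is affine, its fibre being the scheme of idempotent matrices of rank $n$. This gives the second claim. The third follows from the first two, because the graph $\Y\to\Y\times BGL_m$ of $W$ is affine.
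\end{proof}

For $\X\in\Stk$ let $Sm_\X$ be the category of smooth quasi-projective stacks over $\X$. A {\it Nisnevich square\/} over $\Y$ is the cartesian square formed by an open substack $\cc U\subset\Y$ and a quasi-projective \'etale map $\Y'\to\Y$ which is an isomorphism over the reduced complement of $\cc U$. Let $H_\bullet(\X)$ be the $\infty$-category of pointed presheaves on $Sm_\X$ which take $\emptyset$ to a point, Nisnevich squares to cartesian squares, and affine bundles to equivalences. The first two conditions amount to descent for the topology generated by these squares~\cite[3.2.5]{AHW}.

Put $T^V=V/(V-0)$. The presentably symmetric monoidal $\infty$-category $SH(\X)$ is obtained from $H_\bullet(\X)$ by inverting $T^V$ for all bundles $V$ on $\X$. It is stable, and its universal property provides a functor $f^*$ for every morphism $f$ in $\Stk$. If $\X=[Y/G]$ with $G$ linearly reductive and $Y$ equivariantly quasi-projective, then $SH(\X)$ is the $\infty$-category $SH^G(Y)$ of~\cite{Ho1}.

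\begin{lem}\label{universe}
There are bundles $U_0=0$ and $U_{i+1}=U_i\oplus D_i$ on $\X$ such that:
\begin{itemize}
\item[$(1)$] $U_i$ is faithful for $i\geq1$, and $U_i$ is isomorphic to a direct summand of $D_i$;
\item[$(2)$] every bundle $V$ on every $\Y\in Sm_\X$ becomes a direct summand of some $U_i$ after pullback along a composite of affine bundles.
\end{itemize}
\end{lem}

\begin{proof}
Choose a quasi-projective map $\X\to BG$ with $G=GL_n$, $n\geq 1$. Write $k[G]$ as an increasing union of finite-dimensional subrepresentations $R_i$. Let $D_0$ be the standard representation, and put $D_i=U_i\oplus(R_i^\vee)^{\oplus i}$ for $i\geq1$. Then (1) holds.

Write $\Y=[Y/G]$, and let $\cc L$ be an equivariant ample line bundle on $Y$. For large $m$ there are finite-dimensional representations $M,M'$ and equivariant surjections $M\to V\otimes\cc L^m$ and $M'\to\cc L^m$. The dual of $M\otimes M'^\vee$ embeds into a finite sum of copies of $k[G]$, so there is also a surjection $(R_i^\vee)^{\oplus i}\to M\otimes M'^\vee$ for large $i$. The splittings of a surjection of bundles form an affine bundle. Once these three surjections are split, $V$ is a summand of $(R_i^\vee)^{\oplus i}$.
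\end{proof}

We fix such a sequence for each $\X$. Suppose that $V$ is a bundle on $\X$ and that $V\oplus W\cong U_i$ over a composite of affine bundles $\X'\to\X$. Then $T^V\wedge W/(W-0)\simeq T^{U_i}$ in $H_\bullet(\X)$, so it suffices to invert the objects $T^{U_i}$. The cyclic permutation of $(T^V)^{\wedge3}$ is homotopic to the identity, since it is a product of elementary matrices. By~\cite[2.22]{Ro} and~\cite[Section~6.1]{Ho1}, $SH(\X)$ is therefore the $\infty$-category of sequences $F_i\in H_\bullet(\X)$ with equivalences $F_i\simeq\Omega^{D_i}F_{i+1}$.

In particular, the objects $\Sigma^{-U_i}\Sigma^\infty\Y_+$ are compact and generate $SH(\X)$ under colimits. Moreover, for a compact $B\in H_\bullet(\X)$ and any sequence of maps $T^{D_i}\wedge F_i\to F_{i+1}$,
\begin{equation}\label{maps}
\Map(\Sigma^\infty B,\colim_i\Sigma^{-U_i}\Sigma^\infty F_i)\simeq\colim_i\Map(T^{U_i}\wedge B,F_i).
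\end{equation}

\section{Diagram spectra associated with vector bundles}\label{diagram}

In this section we describe $SH(\X)$ by presheaves on a category of triples $(\Y,Z,V)$. Such a triple stands for the Thom spectrum of $-V$ on $\Y$ with support in $Z$.

\begin{dfn}
An object of $\J$ is a triple $(\Y,Z,V)$, where $\Y\in\Stk$, $Z$ is a closed subset of $\Y$, and $V$ is a bundle on $\Y$. A morphism $(\Y',Z',V')\to(\Y,Z,V)$ consists of a map $f:\Y'\to\Y$, a decomposition $V'\cong f^*V\oplus W$, and a section $s$ of $W$ such that
$$f^{-1}(Z)\cap\{s=0\}\subset Z'.$$
Morphisms are composed by taking direct sums of the complements and of the sections. With the evident $2$-isomorphisms, $\J$ is a $(2,1)$-category.

Let $\J^f\subset\J$ be the full subcategory of triples with $V$ faithful. Let $\J_\X$ be the category of triples with $\Y\in Sm_\X$, and of morphisms over $\X$. Morphisms in $\J^f$ and $\J_\X$ have no automorphisms, so we treat these two as ordinary categories.
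\end{dfn}

For a bundle $W$ on $\Y$, the projection and the tautological section define the {\it Thom morphism\/}
$$\lambda_W:(W,Z,V\oplus W)\to(\Y,Z,V),$$
where on the left $Z$ lies in the zero section.

\begin{dfn}
Let $\cc D$ be $\J$, $\J^f$ or $\J_\X$. A presheaf $E$ on $\cc D$ is a {\it $\cc D$-spectrum\/} if it satisfies the following conditions.
\begin{itemize}
\item[(S1)] $E(\Y,\emptyset,V)$ is contractible.
\item[(S2)] For closed subsets $Z_1\subset Z_2$ of $\Y$ the following square is cartesian:
$$\xymatrix{E(\Y,Z_1,V)\ar[r]\ar[d]&E(\Y,Z_2,V)\ar[d]\\E(\Y-Z_1,\emptyset,V)\ar[r]&E(\Y-Z_1,Z_2-Z_1,V).}$$
\item[(S3)] $E$ takes Nisnevich squares over $\Y$ to cartesian squares, and affine bundles over $\Y$ to equivalences. Here $Z$ and $V$ are pulled back from $\Y$.
\item[(S4)] $E$ takes Thom morphisms to equivalences.
\end{itemize}
We denote the $\infty$-category of $\cc D$-spectra by $Sp(\cc D)$.
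\end{dfn}

Each condition says that $E$ is local for a set of maps between finite colimits of representable presheaves. We call these the {\it generating maps}. There is thus a localization $L:\PSh(\cc D)\to Sp(\cc D)$, and the objects $Lh_A$ are compact generators.

By (S1) and (S3), $E(\Y,Z,V)$ is unchanged when $\Y$ is replaced by an open neighbourhood of $Z$. Hence in (S2) we may replace $\Y-Z_1$ by any smaller open substack containing $Z_2-Z_1$. We use this without comment.

Let $\cc P_\X\subset\J_\X$ be the full subcategory of {\it pairs\/} $(\Y,Z)=(\Y,Z,0)$. Let $L_0:\PSh(\cc P_\X)\to H_\bullet(\X)$ be the colimit-preserving functor which takes $h_{(\Y,Z)}$ to $\Y/(\Y-Z)$.

\begin{lem}\label{pairs}
The right adjoint $R$ of $L_0$ identifies $H_\bullet(\X)$ with the presheaves on $\cc P_\X$ which satisfy {\rm(S1)--(S3)}.
\end{lem}

\begin{proof}
The space $RF(\Y,Z)$ is the fibre of $F(\Y)\to F(\Y-Z)$. This formula makes sense for every pointed presheaf $F$ with $F(\emptyset)\simeq*$, and yields a presheaf satisfying (S1) and (S2). Conversely, if $E$ satisfies (S1) and (S2), put $F(\Y)=E(\Y,\Y)$, pointed by $E(\Y,\emptyset)$. The square (S2) with $Z_2=\Y$ is natural in the pair $(\Y,Z_1)$, and shows that the two constructions are mutually inverse. Under them, (S3) corresponds to Nisnevich descent and homotopy invariance of $F$.
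\end{proof}

Let $U$ be a bundle on $\X$, and let $F$ be a presheaf on $\J_\X$. We also allow $F$ to be a presheaf on $\J^f$ when $U$ is faithful. Put
$$F(U)=L_0\bigl((\Y,Z)\mapsto F(\Y,Z,U)\bigr)\in H_\bullet(\X).$$
For another bundle $D$ on $\X$, consider the endofunctor $(\Y,Z)\mapsto(\Y\times_\X D,Z\times0)$ of $\cc P_\X$. The functor $L_0$ takes left Kan extension along it to $T^D\wedge-$, as one sees on representable presheaves. The Thom morphisms therefore induce maps $T^D\wedge F(U)\to F(U\oplus D)$. We obtain colimit-preserving functors
$$\Psi_\X(F)=\colim_{i\geq1}\Sigma^{-U_i}\Sigma^\infty F(U_i)$$
from $\PSh(\J_\X)$ and from $\PSh(\J^f)$ to $SH(\X)$.

We compute $h_A(U)$ for $A=(\Y,Z,V)$. Put $\bar\Y=\Y$ if $A\in\J_\X$, and $\bar\Y=\Y\times\X$ if $A\in\J^f$. The {\it Stiefel stack\/} $\St(V,U)\to\bar\Y$ classifies pairs of linear maps $\iota:V\to U$ and $\rho:U\to V$ with $\rho\iota=\id$. Let $C(V,U)$ be the total space of the bundle $\ker\rho$ over it, and let $Z_C$ be the part of the zero section which lies over $Z$.

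These stacks belong to $Sm_\X$. This is clear for $A\in\J_\X$. For $A\in\J^f$, let $n$ and $m$ be the ranks of $V$ and $U$. If $m<n$, then $\St(V,U)$ is empty. Otherwise $\St(V,U)\to\X$ is a base change of the direct sum map $\Y\times BGL_{m-n}\to BGL_m$, and Lemma~\ref{faith} applies.

By the definition of morphisms, the presheaf $h_A(-,-,U)$ on $\cc P_\X$ is represented by the pair $(C(V,U),Z_C)$. Hence
\begin{equation}\label{level}
h_A(U)=C(V,U)/(C(V,U)-Z_C).
\end{equation}

\begin{lem}\label{levelwise}
The functor $F\mapsto F(U)$ inverts the generating maps for {\rm(S1)--(S3)}.
\end{lem}

\begin{proof}
We use~\eqref{level}. If $Z$ is empty, so is $Z_C$. The square in (S2) gives the cofibre sequence
$$(C-Z_{1,C})/(C-Z_{2,C})\to C/(C-Z_{2,C})\to C/(C-Z_{1,C}),$$
where $C=C(V,U)$. Nisnevich squares and affine bundles are stable under base change to $C$ and to $C-Z_C$.
\end{proof}

The Thom morphisms are handled by the following homotopy.

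\begin{lem}\label{rotate}
Let $V$ be a bundle on $\Y\in Sm_\X$, and let $(\iota_0,\rho_0)$ be a section of $\St(V,U_i)\to\Y$. There is an automorphism $\gamma_t$ of $U_{i+1}$ over $\bb A^1\times\St(V,U_i)$ with the following properties. It is the identity for $t=0$ and over the given section, and $\gamma_1$ carries the universal pair $(\iota,\rho)$ to $(\iota_0,\rho_0)$.
\end{lem}

\begin{proof}
Put
$$g(t)=\begin{pmatrix}1&-t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}1&-t\\0&1\end{pmatrix},\qquad g(0)=1,\quad g(1)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
By Lemma~\ref{universe}(1) there is a split embedding $(\iota',\rho')$ of $V$ into $D_i$ over $\Y$. Let $g_t^{\iota,\rho}$ be the automorphism of $U_i\oplus D_i$ which acts by $g(t)$ on $\iota V\oplus\iota'V$ and trivially on $\ker\rho\oplus\ker\rho'$. Then $g_1^{\iota,\rho}$ carries $(\iota,\rho)$ to $(\iota',\rho')$. Take $\gamma_t=(g_t^{\iota_0,\rho_0})^{-1}g_t^{\iota,\rho}$.
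\end{proof}

\begin{prop}\label{psi}
For $\cc D=\J_\X$ and for $\cc D=\J^f$, the functor $\Psi_\X$ inverts $F\to LF$ for every $F\in\PSh(\cc D)$.
\end{prop}

\begin{proof}
Since $\Psi_\X$ preserves colimits, it is enough to treat the generating maps. By Lemma~\ref{levelwise}, only a Thom morphism $\lambda:A'=(W,Z,V\oplus W)\to A=(\Y,Z,V)$ needs attention.

Suppose first that $\cc D=\J_\X$. By Lemmas~\ref{universe} and~\ref{levelwise} we may pull back along affine bundles and assume that $U_j=V\oplus W\oplus W'$ on $\Y$. For $i\geq j$ this gives a section of $\St(V,U_i)$. The part of $C(V,U_i)$ over this section is the bundle $W\oplus W'\oplus D_j\oplus\cdots\oplus D_{i-1}$ on $\Y$. Let $P_i$ be its Thom space with support in $Z$. We have maps $\beta_i:P_i\to h_A(U_i)$ compatible with the structure maps.

The structure map of $h_A$ comes from a map of pairs
$$D_i\times_\X C(V,U_i)\to C(V,U_{i+1}).$$
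Compose it with the automorphism $\gamma_t$ of Lemma~\ref{rotate}. The result is an $\bb A^1$-homotopy of maps of pairs. It is constant over the section, and at $t=1$ it lands in the part over the section. The induced map
$$T^{D_i}\wedge\operatorname{cofib}(\beta_i)\to\operatorname{cofib}(\beta_{i+1})$$
is therefore null. It follows that $\colim_i\Sigma^{-U_i}\Sigma^\infty P_i\to\Psi_\X(h_A)$ is an equivalence. The same argument applies to $A'$ and the summand $V\oplus W$ of $U_j$. It produces the same spaces $P_i$, on which $\lambda$ is the identity. So $\Psi_\X(\lambda)$ is an equivalence.

Now let $\cc D=\J^f$. For any bundle $V'$ on any $\cc W\in Sm_\X$, the map
\begin{equation}\label{contr}
\colim_j\Sigma^\infty\St(V',U_j)_+\to\Sigma^\infty\cc W_+
\end{equation}
is an equivalence. Indeed, we may again assume that some $\St(V',U_j)$ has a section. Then Lemma~\ref{rotate} shows that the transition maps between the cofibres of the sections are null.

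Let $\Y_j\in Sm_\X$ be the stack $\St(V\oplus W,U_j)$ formed over $\Y\times\X$. Let $\lambda_j:A_j'\to A_j$ be the pullback of $\lambda$ to $\Y_j$. It is a Thom morphism in $\J_\X$, so $\Psi_\X(\lambda_j)$ is an equivalence. The pair which represents $h_{A_j}(-,-,U_i)$ is the Stiefel stack $\St(V\oplus W,U_j)$ formed over the pair $(C(V,U_i),Z_C)$. Apply~\eqref{contr} to $\cc W=C(V,U_i)$ and to $\cc W=C(V,U_i)-Z_C$. This gives
\begin{equation}\label{borel}
\colim_j\Psi_\X(h_{A_j})\simeq\Psi_\X(h_A),
\end{equation}
and likewise for $A'$. Thus $\Psi_\X(\lambda)$ is a colimit of equivalences.
\end{proof}

The category $\J_\X$ is symmetric monoidal under
$$(\Y,Z,V)\otimes(\Y',Z',V')=(\Y\times_\X\Y',Z\times_\X Z',V\oplus V').$$
If $E$ is a $\J_\X$-spectrum, so is $E(-\otimes A)$. Hence Day convolution descends to $Sp(\J_\X)$. This $\infty$-category is pointed, because the maps $E(\Y,\emptyset,V)\to E(\Y,Z,V)$ give a map from the final object to every $E$.

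By (S1) and (S3), the functor $\Y\mapsto Lh_{(\Y,\Y,0)}$ extends to a symmetric monoidal left adjoint $H_\bullet(\X)\to Sp(\J_\X)$. By (S2) it takes $\Y/(\Y-Z)$ to $Lh_{(\Y,Z,0)}$. By (S4) the image of $T^W$ is invertible, with inverse $Lh_{(\X,\X,W)}$. We obtain a symmetric monoidal left adjoint
$$\Theta_\X:SH(\X)\to Sp(\J_\X).$$
In particular $Sp(\J_\X)$ is stable. Base change of triples is monoidal and preserves the generating maps, so $\Theta_\X$ is natural in $\X$.

\begin{thm}\label{fibre}
The functor $\Theta_\X$ is an equivalence, with inverse $\Psi_\X$.
\end{thm}

\begin{proof}
Let $B=\Y/(\Y-Z)$, $B'=\Y'/(\Y'-Z')$ and $F=h_{(\Y,Z,0)}$. By~\eqref{level}, $F(U)=T^U\wedge B$. Proposition~\ref{psi} and~\eqref{maps} show that
$$\colim_i\Map(T^{U_i}\wedge B',T^{U_i}\wedge B)\to\colim_i\Map(T^{U_i}\wedge B',(LF)(U_i))$$
is an equivalence. The source is $\Map(\Sigma^\infty B',\Sigma^\infty B)$. By Lemma~\ref{pairs} and (S4), every term of the target is
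$$LF(\Y',Z',0)=\Map(\Theta_\X\Sigma^\infty B',\Theta_\X\Sigma^\infty B).$$
The map $F(U_i)\to(LF)(U_i)$ classifies the Thom morphism $\lambda_{U_i}$. So the displayed map takes $g:T^{U_i}\wedge B'\to T^{U_i}\wedge B$ to $\Theta_\X(\Sigma^{-U_i}\Sigma^\infty g)$. Thus $\Theta_\X$ is fully faithful on the suspension spectra of pairs.

Since $\Theta_\X$ is monoidal, it is fully faithful on the generators $\Sigma^{-U_i}\Sigma^\infty\Y_+$. It takes them to compact objects, so its right adjoint preserves colimits. The unit of the adjunction is an equivalence on the generators, hence everywhere.

For essential surjectivity, consider $A=(\Y,Z,V)$. By (S3) and Lemma~\ref{universe} we may assume that $V\oplus W\cong U_i$. Then (S4) gives
$$Lh_A\simeq Lh_{(W,Z,U_i)}\simeq\Theta_\X(\Sigma^{-U_i}\Sigma^\infty W/(W-Z)).$$
Finally, if $E=\Theta_\X(M)$, then the spaces $E(U_i)$ with their structure maps are the spaces $\Omega^\infty\Sigma^{U_i}M$. Therefore $\Psi_\X(E)\simeq M$.
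\end{proof}

\section{Global motivic spectra}\label{global}

The following definition is modelled on the partially lax limits of~\cite{LNP}; see also~\cite{AP,Ho2}.

\begin{dfn}
Consider the cocartesian fibration over $\Stk^{\mathrm{op}}$ classified by $\X\mapsto SH(\X)$. We denote by $\SHg(k)$ the $\infty$-category of its sections which take smooth quasi-projective morphisms to cocartesian edges.
\end{dfn}

Such a section is cocartesian on every quasi-projective morphism $\X'\to\X$. To see this, compose with the classifying map of a faithful bundle on $\X$.

\begin{ex}
Every $M\in SH(k)$ gives a global spectrum by pullback to all stacks. For the unit object this is the {\it global sphere spectrum}, whose value on $BG$ is the genuine $G$-equivariant sphere. In characteristic zero, the equivariant $K$-theory spectra of~\cite{Ho2} form a global spectrum.
\end{ex}

\begin{prop}\label{lax}
There is an equivalence $Sp(\J)\simeq\SHg(k)$. It takes $E$ to the family $\X\mapsto\Theta_\X^{-1}(E|_{\J_\X})$.
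\end{prop}

\begin{proof}
Let $\cc K\to\Stk$ be the cartesian fibration with fibres $\J_\X$. An object of $\cc K$ is a triple $(\Y,Z,V)$ together with a smooth quasi-projective map $\Y\to\X$. A presheaf $F$ on $\cc K$ is the same as a section of the fibration with fibres $\PSh(\J_\X)$; see~\cite[Section~7]{GHN}. In other words, it is a coherent family of presheaves $F_\X$ and maps $F_\X\to f_*F_{\X'}$, where $f_*$ is composition with base change. The functors $f_*$ preserve spectra. By Theorem~\ref{fibre}, the sections of the fibration classified by $SH$ are therefore the presheaves on $\cc K$ whose restriction to each $\J_\X$ is a spectrum.

Let $f:\X'\to\X$ be smooth and quasi-projective. The forgetful functor $f_\sharp:\J_{\X'}\to\J_\X$ is left adjoint to base change, and composition with it preserves spectra. Hence $f^*F_\X=F_\X\circ f_\sharp$. The value of $f^*F_\X\to F_{\X'}$ at an object $A'$ is obtained by applying $F$ to the evident morphism $A'\to f_\sharp A'$ of $\cc K$. Call such morphisms {\it changes of base}. Then $F$ defines a global spectrum exactly when it inverts all changes of base.

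The projection $\pi:\cc K\to\J$ inverts changes of base. It has a fully faithful left adjoint, which equips $(\Y,Z,V)$ with the identity map $\Y\to\Y$. The counit of this adjunction is a change of base. Thus composition with $\pi$ identifies $\PSh(\J)$ with the presheaves on $\cc K$ which invert changes of base. Finally, $E\circ\pi$ is a spectrum on each fibre if and only if $E$ is a $\J$-spectrum.
\end{proof}

\begin{prop}\label{faithful}
Restriction along $e:\J^f\subset\J$ is an equivalence $Sp(\J)\simeq Sp(\J^f)$.
\end{prop}

\begin{proof}
Let $E\in Sp(\J^f)$, and let $e_*E$ be its right Kan extension. Fix $A=(\Y,Z,V)\in\J$ and a faithful bundle $W$ on $\Y$. We first show that $e_*E$ inverts $\lambda_W$ at $A$. Only faithful triples enter into the limit which defines $e_*E(A)$, and we shall enlarge this index category slightly.

Let $I^f$ be the category of objects of $\J^f$ over $A$. Let $I\supset I^f$ be the category of all objects $B=(\Y',Z',V')$ of $\J$ over $A$ such that $V'\oplus W$ is faithful. It has the final object $A$. The formula
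$$\tau B=(\Y'\times_\Y W,Z',V'\oplus W)$$
defines a functor $\tau:I\to I^f$, and the Thom morphisms $\lambda_B:\tau B\to B$ are natural in $B$. Consider the maps
$$\lim\nolimits_{I^f}E\xrightarrow{a}\lim\nolimits_I E\tau\xrightarrow{b}\lim\nolimits_{I^f}E\tau\xrightarrow{c}\lim\nolimits_I E\tau\tau.$$
Here the limits are taken over the opposite categories, $a$ and $c$ are restrictions along $\tau$, and $b$ is restriction along the inclusion.

The natural transformation $\lambda$ identifies $ba$ with the map induced by $E(\lambda_B)$, and $cb$ with the map induced by $E(\tau\lambda_B)$. The morphism $\tau\lambda_B$ is isomorphic to a Thom morphism in $\J^f$. So $ba$ and $cb$ are equivalences, and hence so are $b$ and $a$. The map $a$ is $e_*E(A)\to E(\tau A)$, which proves the claim.

Each diagram in (S1)--(S4) has a final vertex $A$, and all its stacks are quasi-projective over the stack of $A$. So $W$ is faithful on all of them, and we may compute $e_*E$ on the diagram after applying $\tau$. The resulting diagram lies in $\J^f$ and is of the same type, up to the choice of an open neighbourhood in (S2). Thus $e_*E$ is a spectrum, and it restricts to $E$.

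Conversely, let $E'\in Sp(\J)$. The map $E'\to e_*e^*E'$ is an equivalence on $\J^f$, and both sides invert Thom morphisms. So it is an equivalence everywhere.
\end{proof}

For $\Y\in\Stk$ and a bundle $V$ on $\Y$, we let $\Sigma^\infty_+\Y$ and $Th(V)$ be the global spectra which correspond to $Lh_{(\Y,\Y,0)}$ and $Lh_{(V,\Y,0)}$. In the second triple $\Y$ is the zero section.

\begin{cor}\label{rep}
The $\infty$-category $\SHg(k)$ is stable and compactly generated. Every functor $E\mapsto E_\X$ has both adjoints, and
$$\Map_{\SHg(k)}(\Sigma^\infty_+\X,E)\simeq\Map_{SH(\X)}(\mathbf 1,E_\X).$$
\end{cor}

\begin{proof}
For smooth quasi-projective $f$, the functor $f^*=-\circ f_\sharp$ preserves limits as well as colimits. So both are computed pointwise in $\SHg(k)$. The rest follows from Proposition~\ref{lax} and the adjoint functor theorem.
\end{proof}

\begin{ex}\label{bg}
Let $V$ be faithful on $\Y$, and apply~\eqref{borel} to the triple $(V,\Y,V)$, which also represents $\Sigma^\infty_+\Y$. We get
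$$(\Sigma^\infty_+\Y)_\X\simeq\colim_j\Sigma^\infty\St(V,U_j)_+,$$
where the Stiefel stacks are formed over $\Y\times\X$. In particular, the value of $\Sigma^\infty_+BG$ at $\spec k$ is the suspension spectrum of the geometric classifying space of $G$.
\end{ex}

\section{The comparison theorem}\label{comparison}

Let $X\in\SpGL(k)$, and let $U$ be a faithful bundle of rank $m$ on $\X$. For $\Y\in Sm_\X$ the frame bundle $Y$ of $U|_\Y$ is a smooth $GL_m$-scheme. We denote by $X(U)\in H_\bullet(\X)$ the motivic space defined by the pointed simplicial presheaf $\Y\mapsto\Map^{GL_m}(Y,X_m)$. Here $\Map^{GL_m}$ means the simplicial set of strictly equivariant maps. The structure maps of $X$ induce maps $T^D\wedge X(U)\to X(U\oplus D)$, which are made precise below. Put
$$X_\X=\colim_{i\geq1}\Sigma^{-U_i}\Sigma^\infty X(U_i).$$
Recall that a global equivalence is a map which induces equivalences of these spectra for all $\X\in\Stk$.

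\begin{thm}[Global comparison]\label{main}
Let $k$ be any field. There is a functor $\SpGL(k)\to\SHg(k)$ which takes $X$ to a family with values $X_\X$. It exhibits $\SHg(k)$ as the $\infty$-categorical localization of $\SpGL(k)$ at the global equivalences.
\end{thm}

Before the proof we study equivariant maps into Thom sheaves. Let $C$ and $Y$ be smooth separated $k$-schemes, let $Z\subset C$ be closed, and let $Q=C/(C-Z)$ be the quotient Nisnevich sheaf. Voevodsky's lemma~\cite[Section~3]{GP} says that a section of $Q$ over $Y$ is given by a closed subset $S\subset Y$, an \'etale neighbourhood $Y'$ of $S$, and a map $\phi:Y'\to C$ with $\phi^{-1}(Z)=S$. Two such data give the same section exactly when they have the same $S$ and agree on a smaller \'etale neighbourhood.

The next proof uses the normalization of a graph, in the way that Artin and Mazur~\cite{AM} use it for Nash functions.

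\begin{prop}\label{voev}
Let $G=GL_m$, and regard the objects of $Sm_{BG}$ as $G$-schemes. Let $C\in Sm_{BG}$, and let $Z\subset C$ be closed and $G$-stable. Then the map of pointed presheaves on $Sm_{BG}$
$$\Hom^G(-,C)/\Hom^G(-,C-Z)\to\Hom^G(-,Q)$$
becomes an isomorphism after sheafification for the equivariant Nisnevich topology.
\end{prop}

\begin{proof}
Since $G$ is geometrically connected, it preserves every connected component of a $G$-stable closed subset.

Suppose that two equivariant maps $Y\to C$ give the same section of $Q$, with support $S$. They agree on an \'etale neighbourhood of $S$, and hence on every component of $Y$ which meets $S$. On the other components both land in $C-Z$. Also, a map which gives the base point of $Q$ lands in $C-Z$. This proves local injectivity.

Let $x=(S,Y',\phi)$ be an equivariant section of $Q$ over $Y$. Equivariance means that two sections of $Q$ over $G\times Y$ coincide. Comparing their supports shows that $S$ is $G$-stable. We shall represent $x$ by an equivariant map on an equivariant \'etale neighbourhood $Y''$ of $S$. Then $Y''$ and $Y-S$ form a Nisnevich cover in $Sm_{BG}$ on which $x$ lifts, and this proves local surjectivity.

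We may treat the components of $S$ separately. So assume that $S$ is nonempty and that $S$, $Y$ and $Y'$ are connected. Write $\pi:Y'\to Y$ for the projection, and let $\Gamma\subset Y\times C$ be the reduced closure of the image of $(\pi,\phi)$.

{\it Step 1: $\Gamma$ is $G$-stable.} By equivariance of $x$, the maps $(g,y')\mapsto g\phi(y')$ and the pullback of $\phi$ along the action $G\times Y\to Y$ agree on a common \'etale neighbourhood of $G\times S$. This neighbourhood has dense image in the irreducible scheme $G\times Y'$. So $(g\pi(y'),g\phi(y'))\in\Gamma$ on a dense open subset of $G\times Y'$, which implies the claim.

{\it Step 2.} We have $k(Y)\subset k(\Gamma)\subset k(Y')$. Let $Y_1$ be the normalization of $Y$ in $k(\Gamma)$. Normalization commutes with smooth base change, so $G$ acts on $Y_1$. The projection $\Gamma\to C$ gives an equivariant rational map $\phi_1:Y_1\dashrightarrow C$.

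The map $\pi$ factors as $Y'\to Y_1\to Y$. At a point of $Y'$ consider the induced maps of strictly henselian local rings
$$\cc O_Y^{sh}\to\cc O_{Y_1}^{sh}\to\cc O_{Y'}^{sh}.$$
Their composite is an isomorphism. The middle ring is a normal domain whose dimension is at most that of the first ring, and it surjects onto the last one. So both maps are isomorphisms. Therefore $Y'\to Y_1$ is \'etale, and its open image $Y_2$ is \'etale over $Y$. The pullback of $\phi_1$ to $Y'$ is the morphism $\phi$. By \'etale descent, $\phi_1$ is regular on $Y_2$.

{\it Step 3.} Let $Y_3\supset Y_2$ be the largest open subset of $Y_1$ which is \'etale over $Y$ and on which $\phi_1$ is regular. It is $G$-stable. Let $S_1\subset Y_2$ be the image of $S\subset Y'$. It is a section of the separated \'etale map $Y_3\times_YS\to S$, so it is open and closed in $Y_3\times_YS$. In particular it is $G$-stable.

We also have $\phi_1^{-1}(Z)\cap Y_2=S_1$, so $S_1$ is open in the closed subset $\phi_1^{-1}(Z)$ of $Y_3$. Remove from $Y_3$ the closed $G$-stable subsets $(Y_3\times_YS)-S_1$ and $\phi_1^{-1}(Z)-S_1$. The result $Y''$ is an equivariant \'etale neighbourhood of $S$. It lies in $Sm_{BG}$, being open in a finite $Y$-scheme, and $(S,Y'',\phi_1)$ represents $x$.
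\end{proof}

We now attach GL-spectra to faithful triples. Let $\cc C$ be the category of simplicially discrete GL-spectra, so that $\SpGL(k)$ is the category of simplicial objects in $\cc C$. For $A=(\Y,Z,V)\in\J^f$ define $M(A)\in\cc C$ by
$$M(A)_m=C(V,\cc O^m)/(C(V,\cc O^m)-Z_C),$$
where the Stiefel stacks are formed for $\X=\spec k$. The group $GL_m$ acts through $\cc O^m$. The structure maps come from the evident maps $C(V,\cc O^m)\times\bb A^l\to C(V,\cc O^{m+l})$. A point of $C(V,\cc O^m)$ with values in a smooth affine scheme $S$ is a morphism $(S,S,\cc O^m)\to A$. So composition makes $M$ a functor $\J^f\to\cc C$.

Let $n$ be the rank of $V$ and $Y$ its frame bundle, and write $Z$ also for its preimage in $Y$. For $m\geq n$ we have
$$C(V,\cc O^m)=GL_m\times^{GL_n\times GL_{m-n}}(Y\times\bb A^{m-n}).$$
Torsors under $GL_n\times GL_{m-n}$ are Zariski locally trivial, so
$$M(A)_m=(GL_m)_+\wedge_{GL_n\times GL_{m-n}}\bigl(Y/(Y-Z)\wedge T^{m-n}\bigr).$$
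Thus $M(A)$ is the GL-spectrum freely generated by the $GL_n$-sheaf $Y/(Y-Z)$ in level $n$.

For $X\in\SpGL(k)$ define a presheaf $NX$ on $\J^f$ by
$$NX(A)=\Map(M(A),X)=\Map^{GL_n}_\bullet(Y/(Y-Z),X_n).$$
This is a finite limit of values of $X_n$ on schemes of finite type. So $M(A)$ is a compact object of $\cc C$.

In each simplicial degree, $NX(A)$ is the fibre of the map of pointed sets $\Hom^{GL_n}(Y,X_n)\to\Hom^{GL_n}(Y-Z,X_n)$. The proof of Lemma~\ref{pairs}, applied degreewise, gives $(NX)(U)\simeq X(U)$. This defines the structure maps between the spaces $X(U)$, and
\begin{equation}\label{value}
X_\X=\Psi_\X(NX).
\end{equation}

\begin{lem}\label{unit}
For $A_1,\ldots,A_r\in\J^f$, $r\geq0$, the functor $L$ inverts the map
$$h_{A_1}\sqcup\cdots\sqcup h_{A_r}\to N(M(A_1)\vee\cdots\vee M(A_r)).$$
\end{lem}

\begin{proof}
Let $V_m$ be the tautological bundle on $BGL_m$. We first observe that $L$ inverts every map $F\to F'$ which induces equivalences $F(V_m)\simeq F'(V_m)$ for all $m$. Indeed, by Lemma~\ref{levelwise} we may localize at the generating maps for (S1)--(S3), and so assume that $F$ and $F'$ satisfy these conditions. Every object of $\J^f$ is of the form $(\Y,Z,V_m)$ with $\Y\in Sm_{BGL_m}$. So $F\to F'$ is then an equivalence by Lemma~\ref{pairs}.

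Fix $m$, and let $(C,Z)$ be the disjoint union of the pairs of $GL_m$-schemes which define the sheaves $M(A_i)_m$. By~\eqref{level}, the value of the source at $V_m$ is the object $C/(C-Z)$ of $H_\bullet(BGL_m)$. The value of the target is the motivic space defined by $\Hom^{GL_m}(-,Q)$, where $Q$ is the quotient sheaf $C/(C-Z)$. The map between them is an equivalence by Proposition~\ref{voev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{lax} and~\ref{faithful} we have $\SHg(k)\simeq Sp(\J^f)$. The functor of the theorem is $X\mapsto LNX$. By Theorem~\ref{fibre}, Proposition~\ref{psi} and~\eqref{value}, its value at $\X$ is
$$\Psi_\X(LNX)\simeq\Psi_\X(NX)=X_\X.$$
So it inverts exactly the global equivalences. It remains to show that it is a localization. We factor it into two.

The first step is the usual argument for Elmendorf's theorem. Let $\cc T\subset\cc C$ be the full subcategory of finite wedges of the objects $M(A)$. Let $\cc R$ be the category of simplicial presheaves on $\cc T$ which take finite wedges to products. By~\cite[5.5.9.1, 5.5.9.3]{Lu}, $\cc R$ is a model category for the objectwise weak equivalences. Its localization is the $\infty$-category $\PSh_\Sigma(\cc T)$ of presheaves of spaces which take finite wedges to products.

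The nerve $N_{\cc T}:\SpGL(k)\to\cc R$ has a left adjoint $|-|$, and both are computed degreewise. Every $F\in\cc R$ has a functorial cellular resolution $F^c\to F$, which in each simplicial degree is a coproduct of representable objects. Such a coproduct is a filtered colimit of representable objects, and the objects of $\cc T$ are compact. So $F^c\to N_{\cc T}|F^c|$ is an isomorphism. It follows that $N_{\cc T}$ also takes $|(N_{\cc T}X)^c|\to X$ to a weak equivalence. Thus $N_{\cc T}$ and $F\mapsto|F^c|$ induce mutually inverse equivalences
$$\SpGL(k)[N_{\cc T}\text{-equivalences}^{-1}]\simeq\PSh_\Sigma(\cc T).$$
Moreover, every morphism of $\PSh_\Sigma(\cc T)$ is equivalent to the image of a morphism of GL-spectra.

For the second step, consider the restriction $M^*:\PSh_\Sigma(\cc T)\to\PSh(\J^f)$. It is conservative, preserves sifted colimits, and has a left adjoint $M_!$. By Lemma~\ref{unit}, $LM^*$ preserves finite coproducts of representable objects. Hence $LM^*$ preserves all colimits~\cite[5.5.8.15]{Lu}. The natural map $L\to LM^*M_!$ is an equivalence on representable presheaves by the same lemma, and therefore on all presheaves.

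Let $L':\PSh_\Sigma(\cc T)\to\cc E$ be the localization at the images under $M_!$ of the generating maps. Then $\cc E$ consists of the objects $F$ for which $M^*F$ is a spectrum. The functor $LM^*$ preserves colimits and inverts these images, so $LM^*\simeq LM^*L'\simeq M^*L'$. The unit of the induced adjunction
$$L'M_!:Sp(\J^f)\rightleftarrows\cc E:M^*$$
is therefore an equivalence. Since $M^*$ is conservative, the adjunction is an equivalence. It identifies $LM^*$ with the localization $L'$.

Every map inverted by $L'$ comes from $\SpGL(k)$. So the composite $LM^*N_{\cc T}=LN$ is the localization at the maps which it inverts.
\end{proof}

\begin{cor}[Garkusha~\cite{Gar}]\label{recover}
The localization of $\SpGL(k)$ at the stable equivalences of underlying $T$-spectra is $SH(k)$.
\end{cor}

\begin{proof}
For $\X=\spec k$ we have $X(\cc O^m)=X_m$, so $X_{\spec k}$ is the underlying $T$-spectrum of $X$. Since $\spec k$ is final in $\Stk$, the functor $E\mapsto E_{\spec k}$ has a fully faithful left adjoint, given by pullback. So this functor is a localization, and we conclude as at the end of the preceding proof.
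\end{proof}

\section{On the stable splitting of $BGL_n$}\label{split}

Throughout this section $k$ has characteristic zero. Then $GL_n$ is linearly reductive, so quasi-projective morphisms in $\Stk$ have the six operations of~\cite[6.18]{Ho1}. We use localization, base change, the projection formula, and the equivalence $p^!\mathbf 1\simeq T^{\Theta_p}$ for a smooth morphism $p$ with relative tangent bundle $\Theta_p$.

The {\it Euler class\/} $e(V):\mathbf 1\to T^V$ of a bundle is induced by its zero section. Let $p:\cc G\to\cc B$ be smooth and projective. We call a map $\theta:\mathbf 1\to p^!\mathbf 1$ an {\it Euler form\/} if it is $e(\Theta_p)$ followed by some equivalence $T^{\Theta_p}\simeq p^!\mathbf 1$. Allowing any equivalence will spare us the comparison of different purity isomorphisms.

For $E\in SH(\cc B)$, a map $y:\mathbf 1\to p^*E$ and any map $\theta:\mathbf 1\to p^!\mathbf 1$, let $\langle y,\theta\rangle$ be the composite
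$$\mathbf 1\to p_*\mathbf 1\xrightarrow{p_*(\theta\otimes y)}p_*(p^!\mathbf 1\otimes p^*E)\simeq p_*p^!\mathbf 1\otimes E\to E.$$
Euler forms and this pairing are compatible with smooth quasi-projective base change.

\begin{lem}\label{local}
Let $i:\cc Z\to\cc G$ be a closed substack, smooth over $\cc B$. Suppose that $\cc Z$ is the zero section of a vector bundle $\cc N$ which is open in $\cc G$. Then for every Euler form $\theta$ on $\cc G$ there is an Euler form $\theta'$ on $\cc Z$ such that
$$\langle y,\theta\rangle=\langle i^*y,\theta'\rangle$$
for all $E$ and all $y$ which vanish on $\cc G-\cc Z$.
\end{lem}

\begin{proof}
Put $q=pi$, $\omega=p^!\mathbf 1$ and $\omega'=q^!\mathbf 1=i^!\omega$. The map $i^!\mathbf 1\to i^*\mathbf 1$ can be computed on $\cc N$, where it is $\Sigma^{-\cc N}e(\cc N)$. Since $\omega$ is invertible, there is an equivalence $i^*\omega\simeq T^{\cc N}\otimes\omega'$ under which the canonical map $c:\omega'\to i^*\omega$ becomes $e(\cc N)\otimes\id$.

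We have $i^*\Theta_p=\cc N\oplus\Theta_q$. So $i^*\theta$ is $e(\cc N)\otimes e(\Theta_q)$ followed by an equivalence $T^{\cc N}\otimes T^{\Theta_q}\simeq T^{\cc N}\otimes\omega'$. As $T^{\cc N}$ is invertible, this equivalence has the form $\id\otimes\psi$. Then $\theta'=\psi\circ e(\Theta_q)$ is an Euler form, and $i^*\theta=c\circ\theta'$. The composite
$$\theta'':\mathbf 1\to i_*\mathbf 1\xrightarrow{i_*\theta'}i_*i^!\omega\to\omega$$
therefore satisfies $i^*\theta''=i^*\theta$.

If $y$ vanishes on $\cc G-\cc Z$, then by localization it factors through $\mathbf 1\to i_*\mathbf 1$. So $\theta\otimes y$ factors through the map $\mathbf 1\to\omega\otimes i_*\mathbf 1\simeq i_*i^*\omega$ adjoint to $i^*\theta$. The same holds for $\theta''$, and hence $\theta\otimes y=\theta''\otimes y$. Finally, the projection formula for $i$ gives $\langle y,\theta''\rangle=\langle i^*y,\theta'\rangle$.
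\end{proof}

\begin{thm}[Splitting]\label{splitting}
For every $\X\in\Stk$ and $n\geq1$, the map
$$\Sigma^\infty_+(\X\times BGL_{n-1})\to\Sigma^\infty_+(\X\times BGL_n)$$
has a retraction in $\SHg(k)$. Consequently
$$\Sigma^\infty_+(\X\times BGL_n)\simeq\bigoplus_{m=0}^nTh(\X\times V_m).$$
\end{thm}

\begin{proof}
Put $\cc B_m=\X\times BGL_m$. For $E\in\SHg(k)$ write $E^0(\Y)=[\mathbf 1,E_\Y]$. By Corollary~\ref{rep} and the Yoneda lemma, it is enough to show that the restriction $E^0(\cc B_n)\to E^0(\cc B_m)$ is surjective for all $E$ and all $m\leq n$. For $m=0$ this is clear. By induction on $m$, it suffices to show that the image contains
$$K_m=\ker\bigl(E^0(\cc B_m)\to E^0(\cc B_{m-1})\bigr).$$

A class $x\in E^0(\cc B_m)$ gives a class $x(S)\in E^0(\Y)$ for every bundle $S$ of rank $m$ on a stack $\Y\in\Stk$ over $\X$. This is where the global structure is used, since the classifying map of $S$ need not be representable. Suppose that $x\in K_m$ and that there is a surjection $S\to\cc O$. The surjection splits over an affine bundle on $\Y$, so $x(S)=0$ by homotopy invariance.

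Let $p:Gr_m(V_n)\to\cc B_n$ be the Grassmannian of subbundles $S\subset V_n$ of rank $m$, and fix an Euler form $\theta$ on it. Since $E_{Gr_m(V_n)}\simeq p^*E_{\cc B_n}$, we can define
$$t(x)=\langle x(S),\theta\rangle\in E^0(\cc B_n),\qquad x\in K_m.$$
The map $\cc B_m\to\cc B_n$ is smooth and affine. By base change, $t(x)|_{\cc B_m}$ is the pairing of $x(S)$ with an Euler form on $Gr_m(V_m\oplus\cc O^{n-m})$.

For any bundle $W$ on $\cc B_m$ of rank at least $m$, consider the inclusion
$$Gr_m(W)\subset Gr_m(W\oplus\cc O).$$
The graphs of linear maps $S\to\cc O$ with $S\subset W$ form an open neighbourhood of $Gr_m(W)$, which is a vector bundle over it. On the complement of $Gr_m(W)$ the projection $S\to\cc O$ is surjective, so $x(S)$ vanishes there. We can therefore apply Lemma~\ref{local} $n-m$ times, and we arrive at $Gr_m(V_m)=\cc B_m$. An Euler form for the identity map is an automorphism $u$ of $\mathbf 1_{\cc B_m}$. Thus
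$$t(x)|_{\cc B_m}=u\cdot x,$$
where $u$ does not depend on $x$. Multiplication by $u$ and by $u^{-1}$ preserves $K_m$, so $K_m$ lies in the image. This proves the first assertion.

The maps $BGL_{m-1}\to V_m-0$ and $V_m\to BGL_m$ are affine bundles. By (S1)--(S3), the cofibre of $\Sigma^\infty_+\cc B_{m-1}\to\Sigma^\infty_+\cc B_m$ is $Th(\X\times V_m)$. The second assertion follows.
\end{proof}

Taking $\X=BG$, we obtain a statement about genuine equivariant cohomology.

\begin{cor}
Let $G$ be a linear algebraic group over $k$, let $n\geq1$, and let $E$ be a global motivic spectrum. Then the sequence
$$0\to[T^{V_n},E_{B(G\times GL_n)}]\xrightarrow{e(V_n)^*}[\mathbf 1,E_{B(G\times GL_n)}]\to[\mathbf 1,E_{B(G\times GL_{n-1})}]\to0$$
is split exact, naturally in $E$. In particular, in every bidegree the $G\times GL_{n-1}$-equivariant motivic stable stems are a direct summand of the $G\times GL_n$-equivariant ones.
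\end{cor}

Evaluating the splitting of $\Sigma^\infty_+BGL_n$ at $\spec k$, as in Example~\ref{bg}, recovers the decomposition in $SH(k)$ of~\cite{Kl}.

\end{document}
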